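\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{\bf Effective adelic open image for geometric families of Galois representations of type A}
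\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider geometric compatible families of Galois representations of any dimension over any number field. We show that, on the factors of type A of the monodromy groups, the adelic image contains a congruence subgroup whose level is bounded by a power of the product $N$ of the bad primes. With the recently announced quasi-Riemann hypothesis, and for connected monodromy, the bound becomes a power of $\log N$. This applies to the four-dimensional families of Dieulefait and Vila. We also remove the congruence restrictions from their treatment of Scholten's example.
\end{abstract}

\section{Introduction}

The subject of this article is the size of the exceptional set in large image theorems. Dieulefait and Vila [D-V1] considered four-dimensional geometric families over $\Q$ with coefficients in $\Q(\sqrt{-3})$ and Hodge--Tate weights $\{0,1,2,3\}$. They proved that, under seven conditions on Frobenius polynomials, the image contains $\SL_4(\Z_\ell)$ or $\SU_4(\Z_\ell)$ for almost every $\ell$. Their theorem gives no a priori bound for the exceptional primes, and no information on the image at those primes.

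We prove a quantitative and adelic theorem (Theorem \ref{main}) for arbitrary dimension, base field $K$, coefficients and Hodge numbers. It concerns the factors of type A of the algebraic monodromy groups. On these factors the adelic image is maximal away from an integer $D$ and contains the congruence subgroup of level $D$, where
$$D\le (2\Delta_K N)^C .$$
Here $N$ is the product of the bad primes and $\Delta_K$ is the absolute discriminant. The exponent $C$ is effective. It depends only on $[K:\Q]$, the dimension, the weight, and a bound for the ramification needed to make the family semistable.

This bound uses only published results. Cureton and Thorner [C-T], extending a method of OpenAI, have announced the following weak form of GRH:
\begin{quote}
(QRH) No Dedekind zeta function vanishes for $\mathrm{Re}(s)>31/32$.
\end{quote}
With this input, and for connected monodromy, we obtain
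$$D\le (2\Delta_K\log 3N)^C .$$
We keep the two bounds separate because [C-T] is a preprint. For the families of [D-V1], the same bounds hold for the product of all exceptional primes and for the index of the adelic image in the special unitary group. The seven conditions are replaced by a single one, which is also necessary.

Large image theorems begin with Serre [S1]. Larsen [La] proved maximality for a set of primes of density one, and conjectured it for almost every prime in the geometric case. A classification in dimension four is given in [D-V2]. In type A, Larsen's conjecture was proved by Hui and Larsen [H-L], and Hui [H2] treated subrepresentations. These two papers give no bound for the exceptional primes. The effective adelic results known to us concern abelian varieties and involve the Faltings height, through isogeny estimates (see [Lo], [Ch]). No such estimates are available for general motives. In terms of the conductor $N_E$ of an elliptic curve, Serre [S2] and Larson--Vaintrob [L-V] bounded the exceptional primes under GRH. The effective bound of [L-V] for their product is $O_K(4^{a}(\log N_E)^{21})$, with $a$ the number of additive primes. Even in that case our theorem removes the factor $4^a$ and bounds the whole adelic index, at the cost of a larger exponent.

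As in [S1] and [D-V1], we list the ways in which an image can be small and exclude each of them with Frobenius elements. Here this is done modulo powers of $\ell$, and for all $\ell$ at once. The role of type A is the one it has in [H-L]. Section 3 is in the spirit of the approximation principle of Finis and Lapid [F-L]. Section 4 uses a filtration argument of Liu [Li]. Section 5.1 combines Serre's Frobenius tori [S3] with the finiteness argument of Faltings [Fa], and an average over test primes, for quadratic characters, already appears in [L-V].

We obtain nothing for factors of other types. Nor do we obtain a bound independent of $N$, which would settle Serre's uniformity question. Proposition \ref{ss} is a partial result in that direction.

\section{Geometric representations}

Let $K$ be a number field of degree $d$. A \emph{geometric family} with parameters $(d,n,w,e)$ and level $N\ge1$ consists of continuous semisimple representations $\rho_\ell$ of $G_K$ on $n$-dimensional $\Q_\ell$-spaces $V_\ell$, one for each prime $\ell$, with the following properties.

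\begin{itemize}
\item[(G1)] If $\fq\nmid N\ell$, then $\rho_\ell$ is unramified at $\fq$. The characteristic polynomial $P_\fq$ of the geometric Frobenius $\Frob_\fq$ lies in $\Z[T]$, is independent of $\ell$, and has complex roots of absolute value $(\mathrm N\fq)^{w/2}$.
\item[(G2)] If $\fp\nmid\ell$ and $g$ lies in an inertia group at $\fp$, then $\rho_\ell(g)^e$ is unipotent.
\item[(G3)] If $\fp\mid\ell$, then $\rho_\ell$ is semistable over an extension of $K_\fp$ of degree at most $e$, and over $K_\fp$ itself if $\ell\nmid N$. Its Hodge--Tate weights lie in $[-w,w]$.
\end{itemize}

Let $X/K$ be smooth and projective, with good reduction outside $N$. The semisimplification of $H^w(X_{\bar K},\Q_\ell)$ is a geometric family for some $e$, by the Weil conjectures, [Be, \S6.3] and [Ts]. So is that of any compatible family of subrepresentations. A family $\{\sigma_\lambda\}$ with coefficients in a number field is included by putting $\rho_\ell=\bigoplus_{\lambda\mid\ell}\sigma_\lambda$.

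Remark: The integer $e$ is much weaker information than the conductor. If inertia has rational traces on all the associated Weil--Deligne representations, then $e$ can be chosen in terms of $n$ alone, by Schur's bound for finite groups with a faithful rational-valued character. This is known for abelian varieties and expected in general.

\medskip
A quantity is \emph{bounded} if it is at most an effectively computable function of $(d,n,w,e)$. Constants called $C$ and constants implied by $O(\cdot)$ are bounded. We often use that a number field of bounded degree unramified outside $N'$ has discriminant at most $(2N')^C$ [S2, \S1].

Let $G_\ell$ be the Zariski closure of $\rho_\ell(G_K)$. By [S3], the field $K^\circ$ cut out by $G_\ell/G_\ell^\circ$ is independent of $\ell$. A $3$-adic matrix congruent to $1$ modulo $3$ generates a group with connected Zariski closure. Hence $K^\circ$ lies in the field cut out by $\rho_3$ modulo $3$. It has bounded degree, and $\Delta_{K^\circ}\le(2\Delta_KN)^C$.

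Let $H_\ell$ be the product of the simple factors of type A of the adjoint group of $G_\ell^\circ$, and $\fh_\ell$ its Lie algebra. Let $\Gamma_\ell\subset H_\ell(\Q_\ell)$ and $\Gamma_{\mathbb A}\subset\prod_\ell\Gamma_\ell$ be the images of $G_{K^\circ}$. For a lattice $\Lambda\subset\fh_\ell$ and $k\ge1$, put
$$U_k=U_k(\Lambda)=\{g\in H_\ell(\Q_\ell):(g-1)\Lambda\subset\ell^k\Lambda\}.$$
For a semisimple group scheme $\HH$, we write $\HH(R)^+$ for the image of the $R$-points of its simply connected cover. We call $\Gamma_\ell$ \emph{maximal} if $H_\ell$ extends to a semisimple group scheme $\HH_\ell$ over $\Z_\ell$ with
$$\HH_\ell(\Z_\ell)^+\subset\Gamma_\ell\subset\HH_\ell(\Z_\ell).$$
Otherwise $\ell$ is \emph{exceptional}.

\section{Compact subgroups of groups of type A}

In this section $H$ is an adjoint group of type A over $\Q_\ell$, of dimension less than $n^2$, and $\Gamma\subset H(\Q_\ell)$ is compact. The valuation $v=v_\ell$ satisfies $v(\ell)=1$. We work in a sufficiently large finite extension $L$ of $\Q_\ell$, with integers $\OO$ and maximal ideal $\fm$, and put $\fa_t=\{y\in\OO:v(y)>t\}$. No constant will depend on $L$. We fix first a large bounded integer $\ell_0$, and then a large bounded integer $B_0$.

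A sum $\mu$ of roots of $H$ is evaluated at $g\in\Gamma$ by placing the semisimple part of $g$ in a maximal torus. Put
$$\delta(g)=\max\{v(\mu(g)-1):\ \mu\ne0\text{ a sum of at most $B_0$ roots}\}.$$
We say that a finite $\OO[\Gamma]$-module \emph{occurs} if it is a subquotient of a stable lattice in $\mathbb W=(L\oplus\fh_L)^{\otimes n^2}$.

\begin{proposition}\label{class}
Let $s\ge0$ be an integer, with $s\ge1$ if $\ell\le\ell_0$. Suppose that $\delta(\gamma)\le s$ for some $\gamma\in\Gamma$. Then one of the following holds.
\begin{itemize}
\item[1)] (Reducible case.) A character $\psi:\Gamma\to(\OO/\fa_s)^\times$ occurs, and for each $g\in\Gamma$ we have $\psi(g)\equiv\mu(g)$ for some nonzero sum $\mu$ of at most $n^2$ roots.
\item[2)] (Imprimitive case.) There is a proper open normal subgroup $\Gamma_0$, of index at most $(2^n)!$, with $\delta(g)>s$ for all $g\notin\Gamma_0$. A faithful representation of $\Gamma/\Gamma_0$ over $\OO/\fm$ occurs.
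\item[3)] $s=0$ and $\Gamma$ is maximal.
\item[4)] $s\ge1$ and, for every $\Gamma$-stable lattice $\Lambda\subset\fh$, the group $\Gamma$ contains $U_k$ with $k=O(s)$. Moreover, for every $k\ge2$ the closed commutator subgroup of $U_k$ contains $U_{k'}$ with $k'=O(k+s)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a graph.} Let $A\subset\End(\fh_L)$ be the $\OO$-span of $\Gamma$. The numbers $\alpha(\gamma)$, for $\alpha$ a root or $0$, have differences of valuation at most $s$. By interpolation there is $c\in\OO$ with $v(c)=O(s)$ such that $\OO[\gamma]$ contains $cp_\alpha$ for the projector $p_\alpha$ onto each root line.

Fix a factor $\PGL_m$ of $H_L$, and let $\tilde\Gamma\subset\SL_m(L)$ consist of all lifts of the image of $\Gamma$. Let $Y$ be a $\tilde\Gamma$-stable lattice, and let $\epsilon_1,\dots,\epsilon_m$ be the projectors onto the eigenlines of $\gamma$. They have denominators of valuation $O(s)$ on $Y$. So, in an eigenbasis of $\bigoplus\epsilon_iY$, all entries of elements of $\tilde\Gamma$ have valuation at least $-O(s)$.

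Consider
$$\mathfrak l=\{X\in\mathfrak{gl}_m(L):\ad X\in A\},$$
where $\ad X$ is zero on the other factors. This is a $\Gamma$-stable Lie algebra over $\OO$. It contains $c\epsilon_i$, since $\ad\epsilon_i$ is an integral combination of the $p_\alpha$. Applying $g\in\tilde\Gamma$ and then some $cp_\alpha$, we find
\begin{equation}\label{root}
c^2(g\epsilon_ig^{-1})_{kl}\,E_{kl}\in\mathfrak l\qquad(k\ne l).
\end{equation}
Let $t=C_1s$, where $C_1$ is bounded and large compared with the constants in Step 2. Draw an arrow $l\to k$ if $v((g\epsilon_ig^{-1})_{kl})\le t$ for some $g$ and $i$.

\emph{Step 2: the graph is not strongly connected.} Choose a nonempty proper subset $I$ of $\{1,\dots,m\}$ which no arrow leaves. Put $a=|I|$ and $W=\bigwedge^aL^m$, with its basis $(f_J)$. Let $\mathfrak{gl}_m$ act on $W$ by derivations. Then $g\epsilon_ig^{-1}f_I$ is a multiple of $f_I$, up to a vector with coordinates of valuation $>t$. So $y=g^{-1}f_I$ satisfies
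$$v(\epsilon_iy-c_iy)>t-O(s)\qquad(1\le i\le m)$$
for some scalars $c_i$. Some coordinate $y_J$ has valuation at most $O(s)$, because $gy=f_I$. Hence $c_i$ agrees, to valuation $>t-O(s)$, with the eigenvalue $0$ or $1$ of $\epsilon_i$ on $f_J$. For $J'\ne J$, take $i$ in exactly one of $J$ and $J'$. This gives $v(y_{J'})>t-O(s)$.

Put $Z=\bigwedge^aY$ and $\fa=\fa_{t/2}$, and let $z_J$ generate $Z\cap Lf_J$. The lattices $Z$, $\bigoplus\OO z_J$ and $\bigoplus\OO f_J$ agree up to factors $\ell^{O(s)}$. We conclude that every $g$ sends $z_I$ to a unit multiple of some $z_J$ modulo $\fa Z$, and that
\begin{equation}\label{indep}
\textstyle\sum c_Jz_J\in\fa Z\ \Longrightarrow\ c_J\in\fm\text{ for all }J.
\end{equation}
Thus $\Gamma$ permutes transitively the distinct lines of $Z/\fa Z$ spanned by the $z_J$, for $J$ in some set $\mathcal J$. Note that $W^{\otimes m}$ and $W\otimes W^*$ are summands of $\mathfrak{gl}_m^{\otimes am}$ and $\mathfrak{gl}_m^{\otimes a}$, hence of $\mathbb W$. If $g\in\tilde\Gamma$ has eigenvalues $\xi_i$, its eigenvalues on $W$ are the units $\xi_J=\prod_{i\in J}\xi_i$.

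Suppose $|\mathcal J|=1$. Then $\tilde\Gamma$ acts on the line by a character $\psi_0$, and $\psi=\psi_0^m$ is a character of $\Gamma$ which occurs. The value $\psi_0(g)$ is a root modulo $\fa$ of the characteristic polynomial of $g$ on $W$. So it agrees with some $\xi_J$ to valuation $>t/2^{n+1}\ge s$. Since $\xi_J^m=\prod_{i\in J,\,j\notin J}\xi_i/\xi_j$, we are in case 1).

Suppose $|\mathcal J|>1$, and let $\Gamma_0$ be the kernel of the action on $\mathcal J$. Put $Z'=\fa Z+\sum_{J\in\mathcal J}\OO z_J$. By (\ref{indep}), these $z_J$ form a basis of $\bar Z=Z'/(\fm Z'+\fa Z)$. So the permutation representation on $\mathcal J$ lies in $\bar Z\otimes\bar Z^*$, and it occurs.

An element $g$ outside $\Gamma_0$ has a cycle of length $r$ on $\mathcal J$, with $2\le r\le2^n$. Then $g^r$ acts on two of the lines by the same scalar $\xi$. It therefore acts as $\xi$, modulo $\fa_{t/4}Z$, on the saturation of their span in $Z$. So its characteristic polynomial on $W$ is divisible by $(T-\xi)^2$ modulo $\fa_{t/4}$, and has discriminant in $\fa_{t/4}$. It follows that $v(\xi_J^r/\xi_{J'}^r-1)>t/4^{n+1}\ge s$ for some $J\ne J'$. This is case 2).

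\emph{Step 3: all the graphs are strongly connected.} Taking brackets of the elements (\ref{root}) along simple paths gives $\ell^{O(s)}E_{kl}\in\mathfrak l$ for all $k\ne l$. The operators $\ad E_{kl}$ generate $\End(\fsl_m)$ over $\Q$, with bounded denominators. These denominators have valuation $O(s)$, by our convention on $s$. Hence
\begin{equation}\label{order}
\ell^{O(s)}\mathcal A\subset A\subset\ell^{-O(s)}\mathcal A,\qquad
\mathcal A=\prod\End_\OO(\fsl_m(\OO)),
\end{equation}
the product being over the simple factors.

We shall use the following consequence of Jordan's theorem. In characteristic $0$ or $>m$, a finite subgroup of $\PGL_m$ which has order invertible in the field, and is absolutely irreducible on $\fsl_m$, has bounded order. Indeed, its preimage in $\SL_m$ has a normal abelian subgroup of bounded index. That subgroup is diagonalizable, so it fixes a nonzero vector of $\fsl_m$, and hence every vector.

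\emph{Step 4: $s=0$.} Now $A=\mathcal A$. By flatness, the lattice $\Lambda=\{X\in\fh:\ad X\in\Z_\ell[\Gamma]\}$ satisfies $\Lambda\otimes\OO=\bigoplus\fsl_m(\OO)$. So $\HH=\mathrm{Aut}(\Lambda)^\circ$ is a semisimple model of $H$, and $\Gamma\subset\HH(\Z_\ell)$.

Let $\bar\Gamma$ be the reduction of $\Gamma$. The logarithms of its elements of order $\ell$ span a $\bar\Gamma$-stable subspace of $\Lambda/\ell$. Over $\bar\F_\ell$ this subspace is a sum of simple factors, because $A=\mathcal A$. If a factor were missing, $\bar\Gamma$ would act on it through a group of order prime to $\ell$, hence of bounded order. This contradicts $\delta(\gamma)=0$. So the logarithms span $\Lambda/\ell$.

By [No, Theorem B], $\bar\Gamma$ contains all elements of order $\ell$ in the $\F_\ell$-points of the algebraic group generated by the corresponding one-parameter subgroups. That group is $\HH_{\F_\ell}$, so $\bar\Gamma\supset\HH(\F_\ell)^+$. If $g$ lifts an element $u$ of order $\ell$, the binomial formula gives $g^\ell\equiv1+\ell\log u\pmod{\ell^2}$. Taking products and further $\ell$-th powers shows:
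\begin{quote}
$(\dagger)$ A closed subgroup of $\HH(\Z_\ell)$ whose reduction contains $\HH(\F_\ell)^+$ contains $\HH(\Z_\ell)^+$.
\end{quote}
This is case 3).

\emph{Step 5: $s\ge1$.} Let $\Lambda$ be any stable lattice. Put $\fu_k=\{X\in\fh:(\ad X)\Lambda\subset\ell^k\Lambda\}$, so that $\log U_k=\fu_k$ for $k\ge2$. By (\ref{order}), $\Lambda\otimes\OO$ agrees up to $\ell^{O(s)}$ with a direct sum of multiples of the $\fsl_m(\OO)$. Hence $\fu_0\otimes\OO$ agrees up to $\ell^{O(s)}$ with $\bigoplus\fsl_m(\OO)$.

Let $\mathfrak L$ be the $\Z_\ell$-span of $\log(\Gamma\cap U_2)$. Fix a simple factor, let $\Lambda'$ be the projection of $\Lambda\otimes\OO$ to it, and let $a$ be the least valuation in $\End(\Lambda')$ of $\ad X$ for $X\in\mathfrak L$. We claim that $a=O(s)$.

If $\ell\le\ell_0$, then $\gamma^j\in U_2$ for a bounded $j$. The eigenvalues $\log\alpha(\gamma^j)$ have valuation at most $s$, so $a\le s$.

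Let $\ell>\ell_0$, and suppose that $a$ exceeds a large bounded multiple of $s$. If $g\in\Gamma$ is unipotent modulo $\ell$, then $g^{\ell^2}\in U_2$. Also $g=\exp\log g$, since its eigenvalues $\xi$ satisfy $v(\xi-1)\ge1/n^2>1/(\ell-1)$. So $g-1$ has valuation at least $a-2$ on $\Lambda'$. In the image of $\Gamma$ in $\GL(\Lambda')$, the elements with this last property therefore form a normal Sylow pro-$\ell$ subgroup $Q$. It has a finite complement $\Phi$, by the Schur--Zassenhaus theorem. By (\ref{order}) and Nakayama's lemma, $\Phi$ spans the image of $A$. So $\Phi$ is absolutely irreducible on $\fsl_m$, and has bounded order. But $\gamma^{|\Phi|}$ maps into $Q$, which gives $a-2\le\delta(\gamma)\le s$. This contradiction proves the claim.

Since $\mathfrak L\otimes\OO$ is an $A$-module, the claim and (\ref{order}) give $\mathfrak L\supset\fu_b$ with $b=O(s)$. Let $k>2b$ and $X\in\fu_k$. Write $X=\ell^{k-b}\sum x_i\log g_i$ with $x_i\in\Z_\ell$ and $g_i\in\Gamma\cap U_2$. Then
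$$\prod g_i^{\ell^{k-b}x_i}\equiv1+\ad X\pmod{\ell^{k+1}}.$$
By successive approximation, $\Gamma\supset U_{2b+1}$.

We may also assume that $[\fu_0,\fu_0]\supset\fu_b$. For $X,X'\in\fu_0$ and $i,j\ge b+2$, the commutator of $\exp(\ell^i\ad X)$ and $\exp(\ell^j\ad X')$ is $1+\ell^{i+j}\ad[X,X']$ modulo $\ell^{i+j+b+1}$. Products of such commutators therefore represent all classes of $U_{i+j+b}/U_{i+j+b+1}$. Successive approximation gives the last assertion of case 4).
\end{proof}

\section{Semistable representations and the action of inertia}

\begin{lemma}\label{local}
Let $F/\Q_\ell$ have bounded degree $r$, and let $\fa\subset\OO$ be a nonzero proper ideal. Let $\psi:G_F\to(\OO/\fa)^\times$ be a subquotient of a stable lattice in a semistable representation with bounded Hodge--Tate weights. There are bounded integers $\nu_\tau$ and an ideal $\fb\supset\fa$ with $v(\fb)\ge v(\fa)/C$ such that
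$$\psi(\mathrm{Art}_F\,y)\equiv\prod_{\tau:F\to L}\tau(y)^{\nu_\tau}\pmod\fb$$
on a subgroup of $\OO_F^\times$ whose index divides $|\mu_{\ell^\infty}(F)|$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $F$, with Eisenstein polynomial $E(u)$ of degree $e_F$. Put $F_\infty=F(\pi^{1/\ell^\infty})$ and $\mathfrak S=W(k_F)[[u]]$. We have $\mathfrak S\otimes_{\Z_\ell}\OO=\prod_j\OO[[u]]$, with $r/e_F$ factors. The Frobenius $\varphi$ permutes the factors cyclically and sends $u$ to $u^\ell$.

Fontaine's equivalence attaches an \'etale $\varphi$-module to each representation of $G_{F_\infty}$. A finitely generated $\mathfrak S$-submodule $\mathfrak M$ which spans it has \emph{height at most $h$} if $E^h\mathfrak M\subset\mathfrak S\varphi(\mathfrak M)\subset\mathfrak M$. After a bounded Tate twist, the module of a lattice in our semistable representation contains a unique free such $\mathfrak M$, with $h\ge1$ bounded [Ki, 1.3.15, 2.1.5, 2.1.12, 2.1.15]. It is stable under $\OO$. The height condition passes to images in quotients. It also passes to intersections with \'etale submodules, since $\varphi$ is flat.

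Write $\fa=(\varpi^k)$, with $\varpi$ a uniformizer of $L$. The \'etale $\varphi$-module $\mathbf M$ of $\psi$ is free of rank one over $\prod_j(\OO/\varpi^k)((u))$. By the above it contains an $\OO$-stable $\mathfrak M$ of height at most $h$. Put $\mathfrak M^i=\mathfrak M\cap\varpi^i\mathbf M$. Dividing by $\varpi^i$, we view the modules $\mathfrak M^i/\mathfrak M^{i+1}$, for $0\le i<k$, as an increasing chain in $\mathbf M/\varpi$. All have height at most $h$.

If two of them differ by $u^{d_j}$ in the $j$-th component, then $|\ell d_{j-1}-d_j|\le e_Fh$. Hence $|d_j|\le e_Fh$, and the chain has at most $rh+1$ distinct terms. It is therefore constant on an interval $[i,i+k')$ with $k'\ge k/(rh+1)$. Then $\mathfrak M^i/\mathfrak M^{i+k'}$ is free of rank one over $\prod_j(\OO/\varpi^{k'})[[u]]$: a lift of a generator of $\mathfrak M^i/\mathfrak M^{i+1}$ is a basis. This module describes $\psi$ modulo $\varpi^{k'}$.

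In this basis, $\varphi$ is given by series $a_j$ dividing $E_j^h$, where the $E_j$ are the components of $E$. By Weierstrass preparation, $a_j$ is a unit times a monic polynomial dividing $E_j^h$ modulo $\varpi^{k'}$. Lift this polynomial to a monic polynomial over $\OO$. Each of its roots $z$ satisfies $v(E_j(z)^h)\ge v(\varpi^{k'})$. So $z$ agrees with a root $\tau(\pi)$ of $E_j$ to valuation at least $v(\varpi^{k'})/(rh)$. Let $\fb$ be the ideal of elements of at least this valuation. Modulo $\fb$, each $a_j$ is a unit times a product of boundedly many factors $u-\tau(\pi)$.

A change of basis by series congruent to $1$ modulo $u$ makes the units constant, and constants correspond to unramified characters. The factor $u-\tau(\pi)$ corresponds, up to inversion and an unramified twist, to a Lubin--Tate character $y\mapsto\tau(y)$. Indeed, for the Kisin module of that character the cokernel of $\varphi$ has rank one and is supported at a single embedding. This proves the congruence on the image of the inertia group of $F_\infty$.

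As $F_\infty/F$ is totally ramified, the index of that image in $\OO_F^\times$ is the index of the image of $G_{F_\infty}$ in $G_F^{\rm ab}$. The group $G_F$ acts transitively, by affine maps, on the $\Z_\ell(1)$-torsor of systems of roots of $\pi$. Its closed commutator subgroup acts by the translations in some $\ell^a\Z_\ell(1)$, with $a\le\infty$, and the index is $\ell^a$. For finite $b\le a$, the Kummer class of $\pi$ in $H^1(F,\mu_{\ell^b})$ is thus inflated from an abelian group. So it is killed by $\chi_{\rm cyc}(g)-1$ for every $g$. It has order $\ell^b$, whence $\mu_{\ell^b}\subset F$.
\end{proof}

From here until Section 5.5 we fix a geometric family with $K=K^\circ$. We apply Section 3 to $\Gamma=\Gamma_\ell$, noting that $\fh_\ell\subset\End(V_\ell)$. Fix embeddings $\bar\Q\subset\bar\Q_\ell$, and let $\tilde K$ be the Galois closure of $K$. For a vector of integers $\nu=(\nu_\tau)_{\tau:K\to\tilde K}$, write $y^\nu=\prod\tau(y)^{\nu_\tau}$, and likewise for ideals.

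\begin{corollary}\label{global}
There are a bounded integer $M\ge1$ and a set $\mathcal N$ of vectors with bounded entries, both independent of $\ell$, with the following property. If $\psi:G_K\to(\OO/\fa_s)^\times$ occurs, then $\psi^M$ modulo $\fa_{s/C}$ is unramified outside $\ell$, and for some $\nu\in\mathcal N$
$$\prod_\fq\psi^M(\Frob_\fq)^{\mathrm{ord}_\fq(y)}\equiv y^\nu\pmod{\fa_{s/C}}$$
for all $y\in K^\times$ prime to $\ell$.
\end{corollary}

\begin{proof}
By (G2), $(\psi(g)^e-1)^{\dim\mathbb W}=0$ on inertia groups away from $\ell$. At $\fp\mid\ell$, apply Lemma \ref{local} to the extension $F$ given by (G3). For $y\in\OO_{K_\fp}^\times$, the element $\mathrm{Art}_F\,y$ maps to $(\mathrm{Art}_{K_\fp}y)^{[F:K_\fp]}$. So a bounded power of $\psi$ is a monomial with bounded exponents on $\OO_{K_\fp}^\times$. Let $M$ be an even multiple of $e$ and of all these powers, and apply Artin reciprocity.
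\end{proof}

\begin{corollary}\label{unram}
Suppose that $\ell>\ell_0$, that $\ell\nmid\Delta_K$, and that $\rho_\ell$ is semistable at $\fp\mid\ell$. In case 2) of Proposition \ref{class}, the field cut out by $\Gamma_0$ is unramified at $\fp$.
\end{corollary}

\begin{proof}
There is an unramified $F/K_\fp$ of bounded degree such that $G_F$ maps onto the inertia subgroup of $\Gamma/\Gamma_0$. This subgroup is cyclic, of order prime to $\ell$. Let $\psi$ be one of its characters in the faithful representation which occurs. Put $r=[F:\Q_\ell]$. By Lemma \ref{local}, $\psi$ is given on $\OO_F^\times$ by $y\mapsto\bar y^{\,k}$, where $k=\sum_{j<r}\nu_j\ell^j$ with bounded $\nu_j$. Its order $i$ is bounded, and $\ell^r-1$ divides $ik$. Since $|ik|<\ell^r-1$, we get $k=0$.
\end{proof}

\section{Determination of the images}

Put $N_1=N\Delta_K\,\ell_0!$. With a sufficiently large bounded exponent $C_2$, put
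$$x=(2\Delta_KN)^{C_2},\qquad\text{or}\qquad x=(2\Delta_K\log3N)^{C_2}\ \text{ under (QRH)}.$$
Let $\Pi$ be the number of primes of $K$ of norm at most $x$. All counts of primes below refer to this range.

\subsection{Generic primes}

We use the following form of the Chebotarev theorem. Let $K'/K$ be Galois with group $\mathcal G$. Assume either that it has bounded degree and is unramified outside $N_1$, or that it lies in the Hilbert class field. Then there are $\theta\in[0,1)$ and a character $\chi$ of $\mathcal G$ with $\chi^2=1$ such that the number of primes with Frobenius class $\mathcal C$ is within a factor $2$ of
$$\frac{|\mathcal C|}{|\mathcal G|}\,(1-\chi(\mathcal C)\theta)\,\mathrm{Li}(x).$$
For the first value of $x$, and for subfields of the Hilbert class field with either value, this is [T-Z, Theorems 1.1 and 1.4]. Here $\chi$ is the character to which an exceptional zero belongs, by [St, Theorem 3]. Under (QRH), for bounded degree, the explicit formula of [L-O] gives the Chebotarev theorem with error $O(x^{31/32}\log^2(\Delta_{K'}x))$; see also [F-S-W]. One can then take $\theta=0$.

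Stark's bound for the exceptional zero, as used in [T-Z, \S1.2], gives $\Pi\ge x^{1-1/(4d)}$. In particular the primes dividing $N_1$ are negligible. Summing over classes, we obtain two facts.

\begin{itemize}
\item[(C1)] In the case of bounded degree, at least $\Pi/(5|\mathcal G|)$ primes $\fq\nmid N_1$ have Frobenius class $\mathcal C$, provided that $\chi(\mathcal C)=-1$ or $\chi$ is trivial.
\item[(C2)] At most $4\Pi/h$ primes lie in a given subgroup of index $h$ of the class group.
\end{itemize}

Let $B\ge B_0$ be bounded. Let $\Psi$ be a set of boundedly many algebraic Hecke characters of $K$, of conductor $1$ and with values in $\tilde K$. Call $\fq\nmid N$ \emph{generic} for $(B,\Psi)$ if
$$\mu(\Frob_\fq)\notin\{1\}\cup\{\phi(\fq):\phi\in\Psi\}$$
for every $\ell$ prime to $\fq$ and every nonzero sum $\mu$ of at most $B$ roots of $H_\ell$.

\begin{lemma}\label{generic}
There is an effective $\eta>0$, depending only on $d$, $n$, $B$ and a bound for $|\Psi|$, with the following property. Let $K'/K$ be Galois, of degree at most $(2^n)!$ and unramified outside $N_1$. Then at least $\eta\Pi$ primes are generic and, if $K'\ne K$, not totally split in $K'$.
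\end{lemma}

\begin{proof}
Let $\rho'_\ell$ be the sum of $\rho_\ell$ and the representations $G_K\to(\tilde K\otimes\Q_\ell)^\times$ attached to the $\phi\in\Psi$. It has bounded dimension $n'$, and its Frobenius polynomials are rational and independent of $\ell$.

For $g\in\GL_{n'}$ with eigenvalues $\xi_i$, let $r(g)$ be the number of integer vectors $a\in[-B,B]^{n'}$ with $\xi^a=\prod\xi_i^{a_i}=1$. Write
$$\prod_a(T+1-\xi^a)=\sum_jf_j(g)T^j.$$
The $f_j$ are regular functions of bounded degree, defined over $\Z$, and $r(g)$ is the least $j$ with $f_j(g)\ne0$.

Let $K_1$ be the compositum of $K'$ and the field cut out by $\rho'_3$ modulo $3$. For $\sigma\in\Gal(K_1/K)$, let $r_\sigma$ be the minimum of $r(\Frob_\fq)$ over the primes $\fq\nmid N_1$ in the class of $\sigma$. It does not depend on $\ell$.

We claim that a prime $\fq$ attaining the minimum is generic. By density of Frobenius elements, $r\ge r_\sigma$ on the Zariski closure of $\rho'_\ell(\sigma G_{K_1})$. This closure is stable under multiplication by $G_\ell^{\rm der}$. So it contains $gT'$, where $g$ is the semisimple part of $\rho'_\ell(\Frob_\fq)$ and $T'$ is a maximal torus of $G_\ell^{\rm der}$ commuting with $g$. The relations $\xi^a=1$ at a general point of $gT'$ are those which hold at $g$ and are trivial on $T'$. By minimality, every relation which holds at $g$ is trivial on $T'$. Each root is a quotient of two weights of $V_\ell$, so $\mu$ and $\mu/\phi$ have the form $\xi^a$. They are nontrivial on $T'$, and the claim follows.

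Consider the $\Z_3$-valued functions on $G_K$ which, on each coset of $G_{K_1}$, are polynomials over $\Q_3$ in the entries and inverse determinant of $\rho_3'$, of a fixed bounded degree large enough for all the $f_j$. They form a lattice $\mathcal F$ of bounded rank, stable under translation. The kernel of $G_{K_1}$ on $\mathcal F/3$ defines a Galois extension $K_2/K$ of bounded degree, unramified outside $N_1$. The group $\rho'_3(G_{K_1})$ is pro-$3$, so $[K_2:K_1]$ is odd. Hence the character $\chi$ attached to $K_2/K$ factors through $\Gal(K_1/K)$.

A group is not the union of two proper subgroups. We can therefore choose $\sigma$ nontrivial on $K'$ if $K'\ne K$, and with $\chi(\sigma)=-1$ if $\chi\ne1$. The function equal to $f_{r_\sigma}\circ\rho_3'$ on $\sigma G_{K_1}$ and to zero elsewhere is not identically zero. Scale it to a primitive element of $\mathcal F$. Modulo $3$ it is a nonzero function on $\Gal(K_2/K)$. Every $\fq\nmid N_1$ with a Frobenius in its support attains the minimum $r_\sigma$. Now apply (C1).
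\end{proof}

We shall twice use an elementary remark. Given boundedly many nonzero algebraic numbers $z$, of bounded degree and logarithmic height $O(\log x)$, there is a positive integer $R\le x^C$ with $v_\ell(z)\le v_\ell(R)$ for all these $z$ and all $\ell$. Indeed, take the absolute value of the product of the constant terms of their primitive minimal polynomials. We say that $R$ \emph{controls} these numbers.

For $\fq\nmid N$ of norm at most $x$, let $R_\fq$ control the nonzero numbers $\xi^a-1$, where the $\xi_i$ are the roots of $P_\fq$ and $a\in[-B_0,B_0]^n$. Then
\begin{equation}\label{delta}
\delta(\Frob_\fq)\le v_\ell(R_\fq)\qquad\text{if $\fq\nmid\ell$ is generic.}
\end{equation}

\subsection{The reducible case}

Corollary \ref{global} is useful only for $y$ of small height. Raising a prime to the class number would make the bound exponential in a power of $\Delta_K$. We use quotients of primes instead.

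\begin{lemma}\label{three}
There are three generic primes of norm at most $x$, with distinct residue characteristics, such that any two of them $\fq,\fq'$ satisfy the following. The ideal $\fq/\fq'$ has a generator $y$ of height $O(\log x)$, and
\begin{equation}\label{neq}
\bigl(\mu(\Frob_\fq)/\mu'(\Frob_{\fq'})\bigr)^M\ne y^\nu
\end{equation}
for all $\nu\in\mathcal N$, all $\ell$ prime to $\fq\fq'$, and all nonzero sums $\mu,\mu'$ of at most $n^2$ roots of $H_\ell$.
\end{lemma}

\begin{proof}
Call an algebraic number \emph{unitary} if all its conjugates have absolute value $1$. Call $\nu$ unitary if $y^\nu$ is unitary for all $y\in K^\times$. For unitary $\nu\in\mathcal N$, let $I_\nu$ be the group of fractional ideals $\fb$ of $K$ such that $\fb^{n!\nu}$ has a unitary generator in $\tilde K$. It contains the principal ideals. Let $h_\nu$ be its index.

Let $\omega$ be a bounded integer which kills all roots of unity of degree at most $d!\,n!$. Put $\phi_\nu(\fb)=z^\omega$, where $z\in\tilde K$ is a unitary generator of $\fb^{n!h_\nu\nu}$. By Kronecker's theorem this is well defined. It is an algebraic Hecke character of conductor $1$.

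The $h_\nu$ need not be bounded, so we look for a gap among them. For $t\ge1$ put $B(t)=B_0+n^2Mn!\,\omega t$. Let $\eta(t)$ be the constant of Lemma \ref{generic} for $B(t)$ and $|\Psi|\le|\mathcal N|$. Put $t_0=1$ and $t_{i+1}=t_i+\lceil8|\mathcal N|/\eta(t_i)\rceil$. For some $i\le|\mathcal N|$, no $h_\nu$ lies in $(t_i,t_{i+1}]$. From now on we take
$$B=B(t_i),\qquad \Psi=\{\phi_\nu:h_\nu\le t_i\},\qquad\eta=\eta(t_i).$$
Both $B$ and $1/\eta$ are bounded. By Lemma \ref{generic} and (C2), at least $\eta\Pi/2$ generic primes lie in no $I_\nu$ with $h_\nu>t_i$.

By Minkowski's theorem, each such $\fq$ contains an element $y_\fq\ne0$ whose conjugates have absolute value at most $(\Delta_K^{1/2}\mathrm N\fq)^{1/d}$. Then $(y_\fq)=\fq\mathfrak c$ with $\mathrm N\mathfrak c\le\Delta_K^{1/2}$. There are at most $\zeta_K(2)\Delta_K\le2^d\Delta_K$ such ideals $\mathfrak c$. So at least $\eta\Pi/(2^{d+1}\Delta_K)$ of our primes share the same $\mathfrak c$. We keep only these.

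Fix one of them, $\fq$, and a non-unitary $\nu$. The elements $y_{\fq'}$ for which $(y_\fq/y_{\fq'})^\nu$ is unitary lie on a hypersurface of bounded degree in $K\otimes\mathbb R$. In a reduced basis of $\OO_K$ their coordinates are $O((\Delta_Kx)^{1/d})$. Hence there are $O(\Delta_Kx^{1-1/d})$ of them. Since $\Pi\ge x^{1-1/(4d)}$, we can choose three primes successively, with distinct residue characteristics, such that $y^\nu$ is not unitary for any of their quotients $y=y_\fq/y_{\fq'}$ and any non-unitary $\nu\in\mathcal N$.

Suppose that equality holds in (\ref{neq}), and put $\beta=\mu(\Frob_\fq)$. By (G1), $\beta$ is unitary and is a unit away from the residue characteristic of $\fq$. The same applies to $\fq'$. So $y^\nu$ is unitary, and therefore $\nu$ is unitary. Comparing factorizations gives $(\beta^M)=\fq^\nu$. The degree of $\beta$ over $\tilde K$ divides $n!$, so taking norms gives $\fq\in I_\nu$. Hence $h_\nu\le t_i$. By Kronecker's theorem, $\beta^{Mn!h_\nu\omega}=\phi_\nu(\fq)$. This contradicts genericity.
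\end{proof}

Call the three primes $\fq_1,\fq_2,\fq_3$. As $\ell$ varies, the differences of the two sides of (\ref{neq}) run through a bounded set of nonzero numbers of bounded degree and height $O(\log x)$. Let $R$ control them. For each $\ell$, two of the three primes are prime to $\ell$. Corollary \ref{global} now shows that, for a bounded integer $C_3$,
\begin{equation}\label{red}
\text{case 1) for $\Gamma_\ell$ and $s$ implies }s<C_3\,v_\ell(R).
\end{equation}

\subsection{The imprimitive case}

The field $K'$ cut out by $\Gamma_0$ depends on $\ell$, and there may be many such fields. We therefore average over the test primes. Put
$$a_\ell=\frac2{\eta\Pi}\sum_{\mathrm N\fq\le x,\ \fq\nmid N}v_\ell(R_\fq).$$
Since $\log R_\fq=O(\log x)$, we have
\begin{equation}\label{average}
\sum_\ell a_\ell\log\ell=O(\log x).
\end{equation}

Suppose that case 2) holds for $\Gamma_\ell$ and $s$. By (G1), (G3) and Corollary \ref{unram}, $K'$ is unramified outside $N_1$. By Lemma \ref{generic}, at least $\eta\Pi-d\ge\eta\Pi/2$ generic primes $\fq\nmid\ell$ have Frobenius outside $\Gamma_0$. For each of them, (\ref{delta}) gives $v_\ell(R_\fq)\ge s+1$. Thus
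\begin{equation}\label{imp}
\text{case 2) for $\Gamma_\ell$ and $s$ implies }s+1\le a_\ell.
\end{equation}

Now define
$$s_\ell=C_3v_\ell(R)+\lfloor a_\ell\rfloor+v_\ell(R_{\fq_1}R_{\fq_2}R_{\fq_3}\,\ell_0!).$$
By (\ref{delta}), Proposition \ref{class} applies to $\Gamma_\ell$ with $s=s_\ell$. By (\ref{red}) and (\ref{imp}), we are in case 3) or case 4). By (\ref{average}),
\begin{equation}\label{size}
\prod_\ell\ell^{s_\ell}\le x^C .
\end{equation}

\subsection{Independence of the primes}

Let $\Gamma'_\ell$ be the group of elements of $\Gamma_{\mathbb A}$ which are trivial at every $\ell'\ne\ell$. It is a closed normal subgroup of $\Gamma_\ell$. Let $S$ be a Sylow pro-$\ell$ subgroup of $\Gamma_{\mathbb A}$. For $\ell'\ne\ell$, its image in $\Gamma_{\ell'}$ is a finite $\ell$-group with a faithful representation of dimension less than $n^2$ in characteristic zero.

Suppose $s_\ell\ge1$. These finite groups are monomial, so their derived length is at most a bounded integer $r$. The $r$-th closed derived subgroup of $S$ therefore lies in $\Gamma'_\ell$. The image of $S$ in $\Gamma_\ell$ contains the normal pro-$\ell$ subgroup $U_k$ of case 4). Applying the last assertion of that case $r$ times, we get $\Gamma'_\ell\supset U_{k'}$ with $k'=O(s_\ell)$.

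Suppose $s_\ell=0$. Then $\ell>n^2$, so the finite groups above are abelian. An element $g$ of the normalizer of $S$ permutes their isotypic components. Hence $[g^{(n^2)!},u]\in\Gamma'_\ell$ for all $u\in S$.

The group $\HH_\ell(\F_\ell)^+$ is a product of simple groups. In each of them, the highest root gives a homomorphism from $\SL_2(\F_\ell)$. We can choose it so that upper unipotent matrices map into the image of $S$, and diagonal matrices normalize that image. By the Frattini argument the latter lift to the normalizer of $S$. As $\ell$ is large, some commutator $[g^{(n^2)!},u]$ reduces to a nontrivial element of the given simple factor. By normality, the reduction of $\Gamma'_\ell$ contains $\HH_\ell(\F_\ell)^+$. By $(\dagger)$, $\Gamma'_\ell\supset\HH_\ell(\Z_\ell)^+$.

\subsection{Conclusion}

The closed group $\Gamma_{\mathbb A}$ contains $\prod_\ell\Gamma'_\ell$. Put $D=\prod_\ell\ell^{Cs_\ell}$, with $C$ a large bounded integer, and use (\ref{size}). For an arbitrary family, apply this to its restriction to $G_{K^\circ}$, and use the bounds for $K^\circ$ from Section 2. We have proved:

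\begin{theorem}\label{main}
There is an effectively computable constant $C=C(d,n,w,e)$ with the following property. For every geometric family over $K$ with parameters $(d,n,w,e)$ and level $N$, there is a positive integer
$$D\le(2\Delta_KN)^C$$
such that:
\begin{itemize}
\item[a)] $\Gamma_\ell$ is maximal for every $\ell\nmid D$;
\item[b)] for any Galois-stable lattices $\Lambda_\ell\subset\fh_\ell$,
$$\Gamma_{\mathbb A}\ \supset\ \prod_{\ell\nmid D}\HH_\ell(\Z_\ell)^+\times\prod_{\ell\mid D}U_{v_\ell(D)}(\Lambda_\ell).$$
\end{itemize}
Under (QRH), one can take $D\le(2\Delta_{K^\circ}\log3N)^C$.
\end{theorem}

Remark: Type A is essential in Proposition \ref{class}. The subgroup $\SL_2\times\SL_2$ of $\mathrm{Sp}_4$ is connected, contains a maximal torus and has no characters. Neither class field theory nor multiplicative relations among eigenvalues detect it.

\section{The exceptional set and the adelic index}

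\begin{corollary}\label{index}
Suppose that all simple factors of all the $G_\ell^\circ$ are of type A. Let $T_\ell\subset V_\ell$ be Galois-stable lattices. Let $\mathcal S_\ell$ be the stabilizer of $T_\ell$ in the image of $H_\ell^{\rm sc}(\Q_\ell)\to\GL(V_\ell)$. Then the adelic image of $G_K$ meets $\prod_\ell\mathcal S_\ell$ in a subgroup of index at most $D^C$.
\end{corollary}

\begin{proof}
A commutator in $G_\ell^\circ$ depends only on the images in $H_\ell$, and lifts canonically to $H_\ell^{\rm sc}$. So the adelic image contains $\prod\Theta_\ell$, where $\Theta_\ell\subset\mathcal S_\ell$ is topologically generated by the commutators coming from the $\ell$-th factor in b).

If $\ell\nmid D$, then $\HH_\ell^{\rm sc}(\Z_\ell)$ is perfect and maximal compact, so $\Theta_\ell=\mathcal S_\ell$. If $\ell\mid D$, take $\Lambda_\ell=\fh_\ell\cap\End(T_\ell)$, which is stable under $\mathcal S_\ell$. By case 4) of Proposition \ref{class}, the image of $\Theta_\ell$ in $H_\ell$ contains $U_k$ with $k=O(v_\ell(D))$. The centre of $H^{\rm sc}_\ell$ has bounded order. Hence $[\mathcal S_\ell:\Theta_\ell]\le\ell^{O(v_\ell(D))}$.
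\end{proof}

For example, take an elliptic curve over $K$ without potential complex multiplication. Under (QRH), its adelic image has index at most $(2\Delta_K\log3N)^{C(d)}$ in $\GL_2(\hat\Z)$.

\begin{corollary}\label{four}
Let $X/\Q$ be smooth and projective, with good reduction outside $N$, and let $E$ be an imaginary quadratic field. Let $\{\sigma_\lambda\}$ be an $E$-rational compatible family of four-dimensional subrepresentations of $H^3(X_{\bar\Q},E_\lambda)$, with Frobenius polynomials
$$T^4-a_pT^3+b_pT^2-p^3\bar a_pT+p^6 .$$
Suppose that, for one $\lambda$, the Zariski closure of the image contains $\SL_4$. Then there is an integer $D\le(2N)^C$ such that, for $\ell\nmid D$, the prime $\ell$ is unramified in $E$ and the image of $\sigma_\lambda$ contains, in a suitable basis,
$$\SL_4(\Z_\ell)\ \text{ if $\ell$ splits},\qquad\SU_4(\Z_\ell)\ \text{ if $\ell$ is inert}.$$
The adelic image meets the product of the special unitary groups of any stable lattices in a subgroup of index at most $(2N)^C$. Under (QRH), both bounds become $(2\log3N)^C$. The exponent depends only on $e$.
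\end{corollary}

\begin{proof}
The semisimple rank of the monodromy group is independent of $\lambda$ [H1, Theorem 3.19 and Remark 3.22]. So all the monodromy groups contain $\SL_4$. By purity, Schur's lemma and Hilbert's Theorem 90, $V_\ell=\bigoplus_{\lambda\mid\ell}\sigma_\lambda$ carries a nondegenerate hermitian form over $E\otimes\Q_\ell$, which $\Frob_p$ multiplies by $p^3$. Thus $G_\ell$ is the group of similitudes whose determinant is the square of the multiplier. It is connected, with derived group $\SU(V_\ell)$. Apply Theorem \ref{main} and Corollary \ref{index} with $n=8$.
\end{proof}

The hypothesis at one $\lambda$ is clearly necessary. It holds under conditions 1)--7) of [D-V1], by the main theorem there.

For semistable families over $\Q$, one generic prime bounds the exceptional set, whatever the level.

\begin{proposition}\label{ss}
Let $K=\Q$ and $e=1$. If $p$ is generic for $(B_0+n^2M,\emptyset)$, then the product of the exceptional primes is at most $p^{C(n,w)}$.
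\end{proposition}

\begin{proof}
Unipotent elements lie in $G_\ell^\circ$. So $K^\circ$ is everywhere unramified, and equals $\Q$. Define $R_p$ as in Section 5.1, so that $R_p\le p^C$. For $\ell\nmid pR_p\,\ell_0!$, apply Proposition \ref{class} with $s=0$.

In case 2), the field cut out by $\Gamma_0$ is unramified at $\ell$, by Corollary \ref{unram}. It is unramified elsewhere, because inertia acts through a pro-$\ell$ group and the degree is less than $\ell$. This is impossible over $\Q$.

In case 1), Corollary \ref{global} gives $\mu(\Frob_p)^M\equiv p^\nu\pmod\fm$. The left side has absolute value $1$ and is not $1$, so the two sides are different. Their differences are controlled by an integer at most $p^C$, which $\ell$ must divide.
\end{proof}

\section{Scholten's example}

We keep the setting of [D-V1, \S7], including Scholten's determination of the dimension and Hodge numbers, with the assumption recorded there. The threefold $X$ resolves the fibre product of two elliptic surfaces $\mathcal E,\mathcal E'$ over $\mathbb P^1$ with nonconstant $j$-invariants. It has good reduction outside $6$, and an automorphism $\phi$ of order $3$ induced by automorphisms of the surfaces. Let $\zeta$ be a primitive cube root of unity. Then $\sigma_\lambda$ is a cubic twist of the four-dimensional $\zeta$-eigenspace of $\phi$ in $H^3(X)$.

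The algorithm of [D-V1] needs a bound for the conductors of the characters $\varepsilon$, unramified outside $6$, such that a Tate twist of $\varepsilon$ is a constituent of $\bar\sigma_\lambda$ or $\bigwedge^2\bar\sigma_\lambda$. It was run with the provisional value $27\cdot64$ and found no exceptional prime $\ell>11$. To justify that value, one sixth of the split primes and one third of the inert primes were set aside. This is unnecessary.

\begin{proposition}
For every $\ell>3$, the conductor of $\varepsilon$ divides $27\cdot32$.
\end{proposition}

\begin{proof}
Let $g$ lie in an inertia group at $2$ or $3$. On a smooth proper variety, the alternating sum of the traces of $g$ composed with an algebraic correspondence is rational [Sa, Theorem 0.1]. The traces of $g\phi^j$ on $H^1$, which comes from the Picard variety, and on divisor classes are also rational. By duality, the traces on $T(\mathcal E)$ and $T(\mathcal E')$ are rational, where $T$ denotes $H^2$ modulo divisor classes.

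Over a small open subset $U$ of $\mathbb P^1$, the Leray and K\"unneth decompositions give
$$H^2(X_U)=H^2(\mathcal E_U)\oplus H^2(\mathcal E'_U)\oplus H^0(U,\mathcal R\otimes\mathcal R'),$$
where $\mathcal R,\mathcal R'$ are the first direct images. These local systems are absolutely irreducible, so the last summand has dimension at most one. It is therefore of type $(1,1)$, and is spanned by divisor classes. Taking weight two parts modulo divisor classes gives $T(X)\cong T(\mathcal E)\oplus T(\mathcal E')$.

Thus $g\phi^j$ has rational trace on $H^i(X)$ for $i\ne3$, and hence also on $H^3(X)$. It follows that the characteristic polynomial of $\sigma_\lambda(g)$ has coefficients in $\Q(\zeta)$. Its roots are roots of unity of degree at most $4$ over $\Q(\zeta)$, so their orders are divisible by neither $16$ nor $27$. The value $\varepsilon(g)$ is the reduction of a product of such roots. Hence $\varepsilon$ is trivial on $(\Z_2^\times)^8=1+32\Z_2$ and on $(1+3\Z_3)^9=1+27\Z_3$.
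\end{proof}

Combining this with the computation reported in [D-V1, \S7.2], which we have not repeated, we obtain:

\begin{corollary}
For every prime $\ell>11$, the projective image of $\sigma_\lambda$ contains $\mathrm{PSL}_4(\Z_\ell)$ if $\ell\equiv1\pmod3$, and $\mathrm{PSU}_4(\Z_\ell)$ if $\ell\equiv2\pmod3$.
\end{corollary}

\end{document}
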